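\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Conjecture B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\wM}{\widetilde M}
\newcommand{\wH}{\widetilde H}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\rku}{\widetilde{ku}}
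\newcommand{\spin}{\mathrm{spin}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sq}{\operatorname{Sq}}

\title[Generalized positive scalar curvature]{Generalized positive scalar curvature:\\ finite fundamental groups and divisible Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a closed spin$^c$ manifold of dimension $n\ge5$ with line bundle $L$, and let $d$ be the divisibility of $c_1(L)$ on $\pi_2(M)$. For totally non-spin $M$, Botvinnik, Piazza and Rosenberg characterized the solvability of $R_g>2|\Omega_L|_{\mathrm{op}}$ by the vanishing of one Dirac index, for certain torsion-free fundamental groups and for finite groups with periodic cohomology. That criterion requires $d=1$. We find the criterion for arbitrary $d\ge1$. For finite groups with periodic cohomology we compute the best constant $t$ in $R_g>2t|\Omega_L|_{\mathrm{op}}$, also on manifolds of positive scalar curvature whose universal cover is spin. If $d$ is prime to the order of the Schur multiplier, the result extends to groups which may also have dihedral Sylow $2$-subgroups and elementary abelian odd Sylow subgroups of rank less than $n$. Finally, for totally non-spin manifolds with any finite fundamental group and any $d$, the same formula holds after multiplication by a power of a Bott manifold. For $d=1$ this power can be chosen to depend only on the group.
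\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Existence theorems for positive scalar curvature (psc) in dimensions $\ge5$ usually combine the surgery theorem \cite{GL} with a bordism calculation; see \cite{RS2} for a survey. Botvinnik and Rosenberg \cite{BR1,BR2} adapted this method to a closed spin$^c$ manifold $(M,\sigma)$ with determinant line bundle $L$. One says that $M$ admits \emph{generalized positive scalar curvature} (gpsc) if there are a metric $g$ and a unitary connection on $L$ with $R_g>2|\Omega_L|$. Here $\Omega_L$ is the curvature and $|\cdot|$ is its operator norm on spinors. This inequality makes the spin$^c$ Dirac operator invertible.

Botvinnik, Piazza and Rosenberg \cite[Conjecture D]{BPR} proposed a converse. If $\dim M\ge5$ and $M$ is \emph{totally non-spin}, meaning that its universal cover $\wM$ is not spin, then $M$ should admit gpsc exactly when its higher index vanishes. Their main results concern groups with injective assembly and periodization maps, and finite groups with periodic cohomology \cite[\S4 and Theorem E]{BPR}.

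In the corrected version of \cite{BR1}, Botvinnik and Rosenberg point out that the underlying bordism theorem needs $c_1(L)$ to be primitive, and they give a counterexample without this hypothesis. The results of \cite{BPR} need the same hypothesis (Remark \ref{rem:ex}). In this paper we treat non-primitive classes, determine the best constant in the inequality, and enlarge the class of finite groups.

\medskip\noindent
{\bf Notation.} {\it Throughout, $M$ is closed and connected, $n=\dim M$, $\pi=\pi_1M$, and $f\colon M\to B\pi$ classifies $\wM$. Define $d\ge0$ by $c_1(L)(\pi_2M)=d\bZ$. For $t\ge0$ we call a spin$^c$ manifold \emph{$t$-positive} if it has a metric and a connection with $R_g>2t|\Omega_L|$. We write $\tau(M)\in[0,\infty]$ for the supremum of such $t$, with $\tau(M)=0$ if there are none.}
\medskip

Thus $M$ admits psc if and only if $\tau(M)>0$, and gpsc if and only if $\tau(M)>1$. It is totally non-spin if and only if $d$ is odd. We always assume $d\ge1$.

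We call $M$ \emph{split} if $L\cong f^*U\otimes H^d$ for line bundles $U$ on $B\pi$ and $H$ on $M$. By the exact sequence $0\to H^2(\pi)\to H^2(M)\to H^2(\wM)^\pi\to H^3(\pi)$, the obstruction to splitting is an element of $H^3(\pi;\bZ)$ killed by $d$. So $M$ is split if $d=1$, or if $H^3(\pi;\bZ)$ is torsion-free, or if $\pi$ is finite and $d$ is prime to $|H_2(\pi;\bZ)|$. In particular, $M$ is split whenever $\pi$ is finite with periodic cohomology.

For split $M$ and $k\equiv d\pmod 2$, let $\sigma_k=\sigma\otimes H^{(k-d)/2}$, a spin$^c$ structure with determinant $U\otimes H^k$. If $k\ge1$, the zero set of a transverse section of $H^{\oplus(k-1)}$ inherits a spin$^c$ structure from $\sigma_k$. Its fundamental class is an element
\[
\kappa_k(M)\in ku_{n-2k+2}(B\pi).
\]

\begin{thmA}
Let $M$ be split and totally non-spin, with $n\ge5$, and let $t\ge1/d$. For fixed $\pi$, $U$ and $d$, whether $M$ is $t$-positive depends only on the classes $\kappa_k(M)$ with $k\le td$. If these classes vanish, then $M$ is $t$-positive.
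\end{thmA}

The case $d=t=1$ is the primitive case of \cite[Theorem C]{BPR}.

Next we describe the obstructions. The pullback of $L$ to $\wM$ has a $d$-th root $\wH$, whether or not $M$ is split. The lifts of deck transformations to $\wH$ form a central extension $\hpi$ of $\pi$ by $\bZ/d$. For $k\equiv d\pmod2$, let $D_k$ be the Dirac operator of $\wM$ twisted by $\wH^{(k-d)/2}$. The conjecture of \cite{BPR} then takes the following form.

\begin{thmB}
A totally non-spin spin$^c$ manifold of dimension $n\ge5$ admits gpsc if and only if $\Ind(D_k)=0$ in $K_n(C^*_r\hpi)$ for all odd $k$ with $|k|\le d$.
\end{thmB}

This is a question to be asked one group at a time, since it fails for $\bZ^4\times\bZ/p$ \cite[Theorem F]{BPR}. Our first case concerns infinite groups.

\begin{thmC}
Let $M$ be split and totally non-spin, with $n\ge5$. Assume that the assembly map $K_n^{\hpi}(E\pi)\to K_n(C^*_r\hpi)$ and the periodization map $\per\colon ku_*(B\pi)\to K_*(B\pi)$ are injective. For $t\ge1/d$, the manifold $M$ is $t$-positive if and only if $f_*[M,\sigma_k]=0$ in $K_n(B\pi)$ for all odd $k$ with $|k|\le td$. In particular, Conjecture B holds for free groups, free abelian groups and infinite surface groups.
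\end{thmC}

For finite $\pi$ the indices are determined by the polynomial
\[
h_M(k)=\bigl\langle \widehat A(M)\,e^{k\,c_1(L)/2d},[M]\bigr\rangle .
\]
Let $\ell(M)$ be the least positive integer $k\equiv d\pmod2$ with $h_M(k)\ne0$, and put $\ell(M)=\infty$ if $h_M=0$. The next two theorems are our main results.

\begin{thmD}
Let $n\ge5$, and let $\pi$ be a finite group such that
\begin{itemize}
\item its Sylow $2$-subgroups are cyclic, generalized quaternion, dihedral or $(\bZ/2)^2$;
\item its other Sylow subgroups are cyclic, or elementary abelian of rank less than $n$.
\end{itemize}
Let $M$ be split with fundamental group $\pi$. If $\wM$ is spin, assume that $M$ admits psc. Then
\[
\tau(M)=\ell(M)/d .
\]
In particular, $M$ admits gpsc if and only if $h_M(k)=0$ for all $0<k\le d$ with $k\equiv d\pmod2$.
\end{thmD}

For $d=1$ and periodic cohomology, the last sentence is \cite[Theorem E]{BPR}. The additional groups include all dihedral groups, $S_4$, $S_5$, $A_5$, $A_6$, $A_7$, and $PSL_2(p^r)$ for $p$ odd and $r<n$. The inequality $\tau\le\ell/d$ is the usual Lichnerowicz estimate; see \cite{GS,CHZ} for estimates of this kind and their equality cases. The content of the theorem is the opposite inequality.

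Let $J$ be a Bott manifold, that is, a simply connected spin $8$-manifold with $\widehat A(J)=1$.

\begin{thmE}
Let $\pi$ be any finite group, and let $M$ be any totally non-spin spin$^c$ manifold with fundamental group $\pi$. Then
\[
\tau(M\times J^a)=\ell(M)/d
\]
for all large $a$. For split $M$ this holds for all $a\ge a(\pi)$, where $a(\pi)$ depends only on $\pi$.
\end{thmE}

So Conjecture B holds stably for every finite group. The model is the stable theorem of Rosenberg and Stolz for spin manifolds \cite{RS1}. We do not determine for which further finite groups the Bott factors can be omitted, and our unstable results do not cover non-split manifolds.

\section{The bordism theorem}\label{sec:bord}

If $\omega=\sum\lambda_j\,e^{2j-1}\wedge e^{2j}$ in an orthonormal coframe, then $|\omega|=\sum|\lambda_j|$. This is half the trace norm of $\omega$, so it does not increase under pullback by $1$-Lipschitz maps. Every closed form representing $2\pi c_1(L)$ is, up to a factor $i$, the curvature of a connection on $L$.

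\begin{definition}
Let $B$ be a CW complex with a line bundle $\cL$. A \emph{$B$-manifold} is a spin$^c$ manifold with a map to $B$ and an isomorphism of its determinant with the pullback of $\cL$. We denote the bordism group by $\Omega_n(B)$. It is the reduced spin bordism group $\widetilde\Omega^{\spin}_{n+2}(B^{\cL})$ of the Thom space. The classes with a $t$-positive representative form a subgroup $\Omega^t_n(B)$, and we put $\Omega_n^\infty(B)=\bigcap_t\Omega_n^t(B)$.
\end{definition}

For $t=1$ the following lemma is \cite[Theorem 4.2]{BR1}.

\begin{lemma}\label{lem:surg}
A surgery of codimension $\ge3$ preserves $t$-positivity, provided that the spin$^c$ structure extends over its trace.
\end{lemma}
\begin{proof}
Trivialize $L$ over the handle, hence near the surgery sphere $S$, and let $\eta$ be the connection form there. Gromov and Lawson construct a hypersurface $M_\gamma\subset M\times\bR$ from a plane curve $\gamma$; see \cite{GL} and \cite[proof of Theorem 3.1]{RS2}. It agrees with $M$ away from $S$ and ends in a cylinder over the distance tube of radius $r$ about $S$. Let $\mathrm{pr}\colon M_\gamma\to M$ be the projection. Their estimate bounds $R_{M_\gamma}-R_g\circ\mathrm{pr}$ from below in terms of $\gamma$. Given $\delta>0$, the curve can be chosen so that this difference is at least $-\delta$ and $r$ is arbitrarily small.

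Since $\mathrm{pr}$ is $1$-Lipschitz, the pulled back connection satisfies $R>2t|\Omega|$ if $\delta$ is small. On the cylinder $R\ge cr^{-2}$ for some $c>0$, whereas $\eta$ and $d\eta$ are bounded independently of $r$. For small $r$ we may therefore cut $\eta$ off along a piece of length one and keep the inequality. Beyond this piece the connection is trivial, and the rest of the Gromov--Lawson construction applies unchanged.
\end{proof}

\begin{theorem}[Bordism Theorem]\label{thm:bord}
Let $M$ be a connected $B$-manifold with $n\ge5$, such that $M\to B$ is $2$-connected. Then $M$ is $t$-positive if and only if $[M]\in\Omega^t_n(B)$.
\end{theorem}
\begin{proof}
This is the standard argument; compare \cite[\S4]{RS2}. Let $Z$ be a connected $B$-bordism from a $t$-positive manifold to $M$. Surgery on circles in $Z$ makes $\pi_1Z\to\pi_1B$ an isomorphism. Then $\pi_2(Z,M)$ is generated over $\bZ\pi$ by finitely many spheres in $Z$. As $\pi_2M\to\pi_2B$ is onto, we can choose these spheres null-homotopic in $B$. On them $\cL$ and the normal bundle are trivial, so they can be removed by surgeries over $B$.

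Now $(Z,M)$ is $2$-connected. By \cite[Theorem 3]{Wall}, $M$ arises from the other end of $Z$ by surgeries of codimension $\ge3$. Apply Lemma \ref{lem:surg}.
\end{proof}

If $M$ is split, the theorem applies to $B=B\pi\times\CP^\infty$ with $\cL=U\otimes H^d$. Here and below $H$ also denotes the hyperplane bundle.

A \emph{spherical quotient} is a manifold $S(V)/\Gamma$, where $\Gamma$ is a finite group, $V$ is a Euclidean $\Gamma$-vector bundle of rank $\ge4$ over a closed $\Gamma$-manifold $F$, and $\Gamma$ acts freely on $S(V)$. The fibers of $S(V)$ are $2$-connected, so $H^2_\Gamma(F;\bZ)\cong H^2(S(V)/\Gamma;\bZ)$. Hence every line bundle on $S(V)/\Gamma$ comes from an equivariant line bundle on $F$.

\begin{lemma}\label{lem:shrink}
\begin{enumerate}
\item The product of a $t$-positive manifold with a closed spin$^c$ manifold is $t$-positive.
\item Let $E$ be the projective bundle of a complex vector bundle of rank $k\ge2$ over a closed manifold. If $L$ restricts to $H^d$ on the fibers, then $E$ is $t$-positive for $t<k/d$.
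\item A spherical quotient is $t$-positive for every $t$ and every spin$^c$ structure.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), shrink the first factor. For (2), the Ricci form $\rho$ of the Fubini--Study metric on $\CP^{k-1}$ represents $2\pi k\,c_1(H)$, and its scalar curvature is $2|\rho|$. Choose a curvature form restricting to $(d/k)\rho$ on the fibers, and scale the fibers of a connection metric by $\epsilon$. Then $R=2\epsilon^{-2}|\rho|+O(1)$ and $|\Omega|\le\epsilon^{-2}(d/k)|\rho|+O(\epsilon^{-1})$. For (3), pull back an invariant connection from $F$ and shrink the spheres. Then $R\to\infty$, while $|\Omega|$ is unchanged.
\end{proof}

\section{Reduction to $ku$}\label{sec:ku}

\subsection{Background on spin bordism}
Suppose that $y\in\Omega^{\spin}_m(Y)$ maps to zero in $ko_m(Y)$. We need the two geometric statements behind the theorem of Stolz and Jung \cite[Theorem 4.11]{RS2}.
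\begin{enumerate}
\item[(i)] (Stolz \cite{St}.) An odd multiple of $y$ is represented by an $\HP^2$-bundle with structure group $PSp(3)$, whose map to $Y$ factors through the base.
\item[(ii)] (Jung; see \cite{RS2} and F\"uhring \cite{Fu}.) There are closed spin manifolds $P_1,P_2,\dots$ with psc such that some multiple $2^ry$ vanishes in spin bordism with Baas--Sullivan singularities $P_i$.
\end{enumerate}
By \cite{Baas}, statement (ii) means the following. A representative $E_0$ of $2^ry$ is a union of boundary components of a compact spin manifold with corners $Z\to Y$. The rest of $\partial Z$ is a union of finitely many faces $\partial_iZ$. The intersections $\bigcap_{i\in I}\partial_iZ$ have mutually compatible collar neighborhoods $Z_I\times\prod_{i\in I}P_i\times[0,3)^I$, on which the map to $Y$ factors through $Z_I$.

\begin{proposition}\label{prop:SJ}
The kernel of $\Omega_n(B)\to\widetilde{ko}_{n+2}(B^{\cL})$ lies in $\Omega_n^\infty(B)$.
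\end{proposition}
\begin{proof}
After passing to a finite subcomplex and thickening it, we may assume that $B$ is a smooth manifold. Let $y$ lie in the kernel and take $Y=B^{\cL}$. It is enough to show that an odd multiple and a $2$-power multiple of $y$ lie in $\Omega^\infty_n(B)$. In both cases we pull back a fixed connection from $\cL$.

In (i), make the map from the base transverse to the zero section $B\subset Y$. The preimage of $B$ is an $\HP^2$-bundle whose map to $B$ factors through its base. Shrinking the fibers gives $R\to\infty$ and does not change $|\Omega|$.

In (ii), make $Z\to Y$ transverse to $B$, working inductively from the deepest corners, and replace $Z$ by the preimage of $B$. This has the same kind of corner structure. By the same induction, choose a metric on $Z$ that is a product on the collars and uses the psc metrics of the $P_i$. Let $r_i$ be the collar coordinates. Choose a smooth function $\psi$ with $\psi(0)=2$, with $\psi'<0$ on $[0,1)$, and with $\psi=0$ on $[1,\infty)$. Then
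\[
E=\Bigl\{\textstyle\sum_i\psi(r_i)=1\Bigr\}
\]
is a closed hypersurface bordant to $E_0$. It is covered by the sets $\{r_i<1\}$, and on $\{r_i<3\}$ it has $P_i$ as a Riemannian factor.

We now collapse these factors at varying rates, as Cheeger and Gromov do in \cite{CG}. Let $0\le\phi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,3]$. Scale the factor $P_i$ by $\epsilon^{\phi(r_i)}$. Locally this is a multiply warped product over a fixed base, so
\[
R=\sum_{i\,:\,r_i<3}\epsilon^{-2\phi(r_i)}R_{P_i}+O(1+\log^2\epsilon)\ \ge\ c\,\epsilon^{-2}-C(1+\log^2\epsilon)
\]
with $c>0$. The form $\Omega$ has no components along the $P_i$, so $|\Omega|$ is independent of $\epsilon$.
\end{proof}

\subsection{Proof of Theorem A}
Let $X$ be a CW complex with a line bundle $U$, and put $B=X\times\CP^\infty$ and $\cL=U\otimes H^d$. In this subsection $j$ and $k$ are positive integers congruent to $d$ mod $2$. The construction in the introduction defines homomorphisms $\kappa_k\colon\Omega_n(B)\to ku_{n-2k+2}(X)$. The $K$-theory Euler class of $H$ is $1-H^{-1}$, and so
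\begin{equation}\label{eq:per}
\per\kappa_k(M)=\sum_{i=0}^{k-1}(-1)^i\binom{k-1}{i}f_*[M,\sigma_{k-2i}]\in K_n(X).
\end{equation}

There is a construction in the other direction. For a spin$^c$ manifold $N\to X$ with determinant $L_N$, put
\[
\lambda=U\otimes L_N^{-1},\qquad T_kN=\bP(\lambda\oplus\bC^{k-1}),
\]
and let $H$ be the dual of the tautological line bundle. The spin$^c$ structure of $N$ and the complex vertical tangent bundle give $T_kN$ a spin$^c$ structure with determinant $L_N\otimes\lambda\otimes H^k=U\otimes H^k$. We declare it to be $\sigma_k$. This makes $T_kN$ a $B$-manifold.

Let $W_m$ be the group $\Omega_m(X\times\CP^1)$ formed with the line bundle $U\otimes H$. For $N\in W_m$ we have $\lambda=H^{-1}\subset\bC^2$, so $T_kN$ maps to $X\times\CP^k$. The next result is a geometric form of the splitting of $ko\wedge\Sigma^{-2}\CP^\infty$ used in \cite[\S3]{BPR}.

\begin{proposition}\label{prop:split}
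If $d$ is odd, then $\Omega_n(B)=\bigoplus_kT_kW_{n-2k+2}$. If $d$ is even, there is one further summand, namely $\Omega_n(X\times\CP^0)$.
\end{proposition}
\begin{proof}
The space $\CP^k/\CP^{k-2}$ is the Thom space of $H^{\oplus(k-1)}$ over $\CP^1$, where $\CP^{-1}=\emptyset$. Transverse intersection with $X\times\CP^1$, using the structure $\sigma_k$, is therefore an isomorphism
\[
\Omega_n(X\times\CP^k,X\times\CP^{k-2})\cong W_{n-2k+2}.
\]
It sends $T_kN$ to $\bP(\lambda)=N$. Hence $T_k$ splits the exact sequence of this pair, and the result follows by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:kappa}
For any spin$^c$ manifold $N\to X$ we have $\kappa_k(T_kN)=[N]$ and $\kappa_j(T_kN)=0$ for $j<k$. If $N\in W_*$, then also $\kappa_j(T_kN)=0$ for $j>k$. If $N\in W_*$ and $[N]=0$ in $ku_*(X)$, then $T_kN\in\Omega_*^\infty(B)$.
\end{lemma}
\begin{proof}
Let $j\le k$ and $r=k-j$. The last $j-1$ coordinates form a transverse section of $H^{\oplus(j-1)}$. Its zero set is $\bP(\lambda\oplus\bC^r)$, with the standard spin$^c$ structure twisted by $H^{-r/2}$. For $r=0$ this is $N$. For $r>0$ its class is the cap product of $[N]$ with a characteristic class of $\lambda$, which lies in $ku^{-2r}(\CP^\infty)$. This group injects into $K^0(\CP^\infty)$. There the class is the index bundle of $\mathcal O(-r/2)$ along fibers $\CP^r$, and this line bundle has no cohomology. So the class is zero.

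If $N\in W_*$ and $j>k$, then $j-1>k$, so $H^{\oplus(j-1)}$ has a nowhere vanishing section over $\CP^k$. This proves the second assertion.

For the last one, complexification, the Thom isomorphism and projection give a map
\[
\widetilde{ko}_{m+2}\bigl((X\times\CP^1)^{U\otimes H}\bigr)\to ku_m(X)
\]
that sends the $ko$-class of $N$ to $[N]$. When $X$ is a point this is Wood's equivalence $ko\wedge\Sigma^{-2}\CP^2\simeq ku$. By induction over cells it is always an isomorphism. So the $ko$-class of $N$ vanishes. The $ko$-class of $T_kN$ is obtained from it by the Gysin map of the bundle $\bP(H^{-1}\oplus\bC^{k-1})\to\CP^1$, followed by pushforward to $B$. Hence it vanishes too, and Proposition \ref{prop:SJ} applies.
\end{proof}

\begin{remark}\label{rem:W}
Any spin$^c$ manifold $N\to X$ is a $B$-manifold for $d=1$, with $H=L_N\otimes U^{-1}$ and $\kappa_1=[N]$. By the last two results, $[N]\in ku_*(X)$ is also the class of an element of $W_*$.
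\end{remark}

\begin{corollary}\label{cor:red}
Suppose that $y\in\Omega_n(B)$ has $\kappa_k(y)=0$ for all $k\le\max(1,td)$. If $d$ is odd, then $y\in\Omega^t_n(B)$. If $d$ is even, then $y\in\Omega^t_n(B)+\Omega_n(X\times\CP^0)$.
\end{corollary}
\begin{proof}
Decompose $y$ by Proposition \ref{prop:split}. The $\kappa_k$ vanish on the extra summand, so the component $T_kN_k$ has $[N_k]=\kappa_k(y)$. For $k\le\max(1,td)$ this component lies in $\Omega^\infty_n(B)$ by Lemma \ref{lem:kappa}. For larger $k$ it is $t$-positive by Lemma \ref{lem:shrink}(2).
\end{proof}

Theorem A follows from Corollary \ref{cor:red} with $X=B\pi$ and Theorem \ref{thm:bord}. \qed

\section{The spin$^c$ Gromov--Lawson--Rosenberg conjecture}\label{sec:GLR}

Fix an isomorphism of $\wH^d$ with the pullback $\widetilde L$ of $L$. Then $\hpi$ is the group of unitary automorphisms of $\wH$ whose $d$-th power is a deck transformation of $\widetilde L$. It maps onto $\pi$ because $\wM$ is simply connected.

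\begin{theorem}[Index Theorem]\label{thm:ind}
If $M$ is $t$-positive, then $\Ind(D_k)=0$ in $K_n(C^*_r\hpi)$ for $|k|\le td$. If $\pi$ is finite, then $\tau(M)\le\ell(M)/d$.
\end{theorem}
\begin{proof}
A connection on $L$ induces a $\hpi$-invariant connection on $\wH$. The determinant bundle for $D_k$ is $\wH^k$, with curvature $(k/d)\Omega_L$. The Lichnerowicz formula gives $D_k^2\ge\frac14\bigl(R_g-2\frac{|k|}d|\Omega_L|\bigr)$, so $D_k$ is invertible. For finite $\pi$, the numerical index of $D_k$ is $|\pi|\,h_M(k)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If the classes $f_*[M,\sigma_k]$ vanish for $|k|\le td$, then \eqref{eq:per} and the injectivity of $\per$ give $\kappa_k(M)=0$ for $k\le td$. So $M$ is $t$-positive by Theorem A.

For the converse, let $\Theta$ be a $d$-th root of the pullback of $U$ to $E\pi$. We may take $\wH$ to be the tensor product of the pullbacks of $H$ and $\Theta$. This identifies $\hpi$ with the group of lifts of $\pi$ to $\Theta$. The class of $D_k$ in $K_n^{\hpi}(E\pi)$ is then obtained from $f_*[M,\sigma_k]\in K^\pi_n(E\pi)$ by inflation, followed by twisting with $\Theta^{(k-d)/2}$. Inflation includes the summand on which $\bZ/d$ acts trivially, and twisting is invertible. As assembly is injective, $\Ind(D_k)=0$ if and only if $f_*[M,\sigma_k]=0$. Now apply Theorem \ref{thm:ind}.

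For the groups named in the theorem, $H^3(\pi;\bZ)$ is torsion-free and $\per$ is injective. They are torsion-free, so the assembly map in question is the Baum--Connes map of $\hpi$. This is injective because $\hpi$, being quasi-isometric to $\pi$, embeds coarsely in Hilbert space \cite{STY}.
\end{proof}

We turn to finite $\pi$, with $B=B\pi\times\CP^\infty$. The use of Sylow subgroups and space forms below follows \cite{KS,BGS,BPR}. Call a class in $ku_*(B\pi)$ \emph{round} if it is a sum of classes of spherical quotients. Round classes are preserved by the Bott element $\beta$. They have index zero by Lemma \ref{lem:shrink}(3), so they lie in the reduced group $\rku_*(B\pi)$. A \emph{toral} class is the class of a map $T^m\to B\pi$, where $m\ge1$ and the determinant is trivial.

\begin{lemma}\label{lem:gen}
Let $\Gamma$ be a $p$-group that is cyclic, generalized quaternion, dihedral, $(\bZ/2)^2$, or elementary abelian of odd order. The image of $\widetilde\Omega^{\spin^c}_m(B\Gamma)$ in $ku_m(B\Gamma)$ is generated by round and toral classes. Toral classes are needed only if $m\le2$, or if $\Gamma$ is elementary abelian of odd order and rank at least $m$.
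\end{lemma}
\begin{proof}
Let $C$ be cyclic with a faithful character $\xi$. Twisting the spin$^c$ structure of $S^3/C$ by $\xi$ changes its class by $\pm\beta[S^1]$, where the circle is dual to $c_1(\xi)$ and generates $H_1(C)$. So $\beta[S^1]$ is round. A toral class factors through $BC\times T^{m-1}$ for some cyclic $C$. Hence $\beta$ times any toral class is round.

Suppose that $\Gamma=(\bZ/p)^r$ with $p$ odd. Hanke \cite[Theorem 1.2]{Han} proved that $\widetilde\Omega_*^{SO}(B\Gamma)$ is generated over $\Omega_*^{SO}$ by products of $s\le r$ standard lens spaces, mapped in by homomorphisms $(\bZ/p)^s\to\Gamma$. Circles are allowed as factors. At $p$, spin$^c$ bordism is obtained from oriented bordism by a free extension of coefficients. So the image in $ku_*(B\Gamma)$ is generated over $\bZ[\beta]$ by the same products. Each of them is round or toral, which proves this case.

In the other cases we use induction on $m$ and the exact sequence
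\[
\rku_{m-2}(B\Gamma)\xrightarrow{\ \beta\ }\rku_m(B\Gamma)\to\widetilde H_m(\Gamma;\bZ).
\]
It suffices to generate the image of the second map by round classes, circles and $2$-tori. For cyclic $\Gamma$, lens spaces generate the homology. For quaternion $\Gamma$, the reduced even homology vanishes and $S^{4i+3}/\Gamma$ generates $H_{4i+3}$. The group $H_1$ is generated by cyclic subgroups, and by periodicity so is $H_{4i+1}$.

It remains to treat $(\bZ/2)^2$ and the dihedral groups of order $2\nu\ge8$. Write $\delta$ for the integral Bockstein. For the dihedral group we use the following known facts \cite{Hd}. We have $H^*(\Gamma;\bF_2)=\bF_2[x_1,x_2,w]/(x_1x_2)$ with $\Sq^1w=(x_1+x_2)w$, where the $x_i$ are dual to two generating reflections. This ring is detected on the subgroups $(\bZ/2)^2$. The odd integral cohomology has exponent $2$, and
\[
H^{\mathrm{even}}(\Gamma;\bZ)=\bZ[u_1,u_2,v]/(2u_1,\,2u_2,\,u_1u_2,\,\nu v).
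\]
Here $u_i=\delta x_i$, and $v$ is the Pontryagin class of the plane representation, which reduces to $w^2$.

Let $m>0$ be even. For $(\bZ/2)^2$, the K\"unneth formula shows that $H_m$ is generated by products of two odd-dimensional real projective spaces. For dihedral $\Gamma$, the group $H^{m+1}(\Gamma;\bZ)$ is detected on the subgroups $(\bZ/2)^2$. By duality, these subgroups generate $H_m(\Gamma;\bZ)$.

Let $m$ be odd, and let $z\in H_m(\Gamma;\bZ)$ come from $ku_m(B\Gamma)$. We show that $z$ is a sum of classes from cyclic subgroups. The Milnor primitive $Q_1$ vanishes on $H^0(ku;\bF_2)$. Hence $z$ annihilates the image of $\delta Q_1$ under the perfect pairing $H_m(\Gamma;\bZ)\times H^{m+1}(\Gamma;\bZ)\to\mathbb Q/\bZ$. So it suffices to show that this image contains every class of positive even degree that vanishes on all cyclic subgroups. For both kinds of group, even integral classes reduce to squares. Therefore $\delta Q_1$ commutes with multiplication by them.

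For $(\bZ/2)^2$, the even integral cohomology in positive degrees is that of $\bF_2[u_1,u_2]$, with $u_i=\delta x_i$. A form vanishing on the three subgroups of order $2$ is divisible by $u_1u_2(u_1+u_2)=\delta Q_1(x_1x_2)$.

For dihedral $\Gamma$ we compute
\[
Q_1w=(x_1+x_2)w^2+(x_1+x_2)^2\Sq^1w,\qquad \delta Q_1w=(u_1+u_2)v .
\]
Modulo $(u_1+u_2)v$, the group $H^{2j}$ is generated by $u_1^j$, $u_2^j$ and, if $j\ge2$, one further class. That class is $v^{j/2}$ for even $j$ and $u_1v^{(j-1)/2}$ for odd $j$. The two generating reflections kill $v$ and detect $u_1^j$ and $u_2^j$ separately. The rotation subgroup kills $u_1+u_2$, and on it the further class retains its order. So a class vanishing on these three subgroups is a multiple of $(u_1+u_2)v$.
\end{proof}

Fix $n$ and $k$. Call $z\in ku_{n-2k+2}(B\pi)$ \emph{removable} if there is $y\in\Omega^\infty_n(B)$ with $\kappa_k(y)=z$ and $\kappa_j(y)=0$ for all $j<k$. The removable classes form a subgroup.

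\begin{lemma}\label{lem:rem}
Round classes are removable. A toral class is removable if $k\ge3$, or if $k=2$ and it comes from a subgroup of odd order.
\end{lemma}
\begin{proof}
Let $N=S(V)/\Gamma$, with $V$ a bundle over $F$. Then $\lambda$ comes from an equivariant line bundle on $F$. Thus $T_kN$ is a spherical quotient over a projective bundle on $F$, and Lemmas \ref{lem:shrink}(3) and \ref{lem:kappa} apply.

For toral classes we use a fixed point bordism in the manner of Conner and Floyd \cite{CF1}. Factor the map as $S^1\times T^{m-1}\to BC\times T^{m-1}\to B\pi$, where $C$ is cyclic, $\xi$ is a faithful character and $S^1=S(\xi)/C$. The flat bundle $U$ pulls back to $\xi^a$ for some $a$. Choose $b\in\{1,2\}$ with $b<k$ and $a\equiv b+1\pmod 2$. If $k=2$ this is possible because $a$ may be changed by the odd number $|C|$.

Consider the complex $C$-manifold
\[
Z=D(\xi)\times\bP(\xi^{\oplus b}\oplus\bC^{k-b}).
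\]
Its equivariant determinant is $\xi^{b+1}\otimes H^k$, which differs from $\xi^a\otimes H^d$ by a square. So $Z$ has an equivariant spin$^c$ structure with determinant $\xi^a\otimes H^d$. The action is free away from $\{0\}\times(\CP^{b-1}\sqcup\CP^{k-b-1})$, and both components have real codimension at least $4$.

Remove invariant tubular neighborhoods of these components and divide by $C$. This gives a bordism over $BC\times\CP^\infty$ from $\partial Z/C$ to two spherical quotients. Complex vector bundles on a circle are trivial, so $\partial Z/C\cong S^1\times\CP^{k-1}$. After multiplying by $T^{m-1}$ we obtain a class in $\Omega_n^\infty(B)$ represented by $T^m\times\CP^{k-1}$. On this manifold a spin$^c$ structure is determined by the orientation and the determinant. So, up to sign, the class has the same invariants $\kappa_j$ as $T_k(T^m)$.
\end{proof}

The polynomial $h_y$ and the number $\ell(y)$ make sense for any bordism class $y$, and $h_y$ is even or odd. As $U$ is now flat, $h_y(k)$ is the index of $\sigma_k$. By the Lichnerowicz formula it vanishes for $|k|\le td$ if $y\in\Omega^t_n(B)$.

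\begin{proposition}\label{prop:fin}
Let $n$ and $\pi$ be as in Theorem D, and let $y\in\Omega_n(B)$. If $d$ is even, assume that $y\in\Omega^0_n(B)$. Then $y\in\Omega_n^t(B)$ for all $t<\ell(y)/d$.
\end{proposition}
\begin{proof}
Suppose first that $\ell(y)=1$, so that $n$ is even. Take $(\CP^1)^{n/2}$ with $H=\mathcal O(2,\dots,2)$ and the constant map to $B\pi$. It has $h(1)=1$ and is $t$-positive for $t<1/d$. Subtracting a multiple of it reduces us to the case $\ell(y)\ge2$.

Now $h_y(j)=0$ for all $j\equiv d\pmod 2$ with $|j|<\ell(y)$. For $j=0$ this uses the hypothesis $y\in\Omega_n^0(B)$. By \eqref{eq:per}, the class $\kappa_k(y)$ is reduced for $k<\ell(y)$. It is represented by a manifold, so it comes from $\widetilde\Omega_m^{\spin^c}(B\pi)$ with $m=n-2k+2$. By the transfer, this group is generated by the images of the corresponding groups for the Sylow subgroups.

Lemma \ref{lem:gen} therefore writes $\kappa_k(y)$ as a sum of round and toral classes. If toral classes occur, then either $m\le2$, which forces $k\ge3$, or they come from odd order subgroups and $m<n$, which forces $k\ge2$. So $\kappa_k(y)$ is removable by Lemma \ref{lem:rem}.

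Subtracting an element of $\Omega^\infty_n(B)$ does not change $h_y$. By increasing induction on $k$ we may therefore assume that $\kappa_k(y)=0$ for all $k<\ell(y)$. The induction is finite because $\kappa_k=0$ when $2k>n+2$. If $d$ is odd, Corollary \ref{cor:red} finishes the proof.

If $d$ is even, the corollary leaves a class $y_0\in\Omega_n(X\times\CP^0)\cap\Omega^0_n(B)$, where $X=B\pi$. Passing from $\sigma$ to $\sigma_0$ and forgetting $H$ is a retraction onto $\Omega_n(X\times\CP^0)$. So $y_0$ has a psc representative whose determinant is the flat bundle $U$. Such a representative is $t$-positive for every $t$.
\end{proof}

Theorem D follows from Proposition \ref{prop:fin} and Theorems \ref{thm:bord} and \ref{thm:ind}. \qed

\begin{remark}\label{rem:ex}
The additional obstructions occur for every finitely presented group $\pi$; compare the corrected version of \cite{BR1} for the simply connected case. Let $m\ge3$, and let $V,V'\subset\CP^{m+1}$ be smooth hypersurfaces of degrees $m+1$ and $m-1$, with $L=H^3$. Then
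\[
h_V(1)=\chi(\mathcal O_V)=1,\quad h_V(3)=\chi(\mathcal O_V(1))=m+2,\quad h_{V'}(1)=0,\quad h_{V'}(3)=1 .
\]
Let $M_\pi$ be the boundary of a regular neighborhood of a presentation complex of $\pi$ in $\bR^{2m+1}$, with trivial line bundle. Let $M$ be the connected sum of $V$, of $m+2$ copies of $-V'$, and of $M_\pi$. Then $M$ is totally non-spin and $f_*[M,\sigma]=0$ in $ku_{2m}(B\pi)$. But $\sigma_1$ has determinant $H$ and index $1$, so $\tau(M)\le1/3$.
\end{remark}

\section{The stable conjecture for finite groups}\label{sec:stable}

We prove Theorem E by induction from cyclic subgroups, as in \cite{RS1}. Throughout this section $d$ is odd. Artin's theorem gives integers $a_C$ with $|\pi|=\sum_Ca_C\Ind_C^\pi1$ in the representation ring, where $C$ runs over the cyclic subgroups. The composite $i_*\tr_C$ of transfer and inclusion is the cap product with $\Ind_C^\pi1$. Hence
\begin{equation}\label{eq:artin}
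|\pi|\,z=\sum_Ca_C\,i_*\tr_Cz
\end{equation}
in the $ku$- or $KO$-homology of any space or Thom space over $B\pi$.

\subsection{The split case}
The Noetherian argument in the next proof is due to Ravenel \cite{Rav}.

\begin{lemma}\label{lem:unif}
There is $a(\pi)\ge1$ such that $\beta^{4a(\pi)}\rku_*(B\pi)$ lies in the sum of the images of the groups $\rku_*(BC)$, with $C\subset\pi$ cyclic.
\end{lemma}
\begin{proof}
By the transfer we may assume that $\pi$ is a $p$-group. The Atiyah--Hirzebruch spectral sequence for $K^*(B\pi;\bZ/p)$ is linear over the polynomial ring on the Chern classes of a faithful representation. By Venkov's theorem, $H^*(\pi;\bF_p)$ is finitely generated over this ring. So the submodules of boundaries stabilize, and the differentials vanish from some page on.

The dual homology spectral sequence is the $\beta$-Bockstein spectral sequence of $ku_*(B\pi;\bZ/p)$. Hence a single power $\beta^s$ kills all $\beta$-power torsion in this module. By \cite{AS}, $\widetilde K_*(B\pi)$ is $p$-divisible. So the mod $p$ reduction of any element of $\rku_*(B\pi)$ is $\beta$-power torsion, and therefore $\beta^s\rku_*(B\pi)\subset p\,\rku_*(B\pi)$. Iterating, a fixed power of $\beta$ maps $\rku_*(B\pi)$ into $|\pi|\,\rku_*(B\pi)$. Now use \eqref{eq:artin}.
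\end{proof}

\begin{proposition}\label{prop:stsplit}
If $y\in\Omega_n(B\pi\times\CP^\infty)$ and $a\ge a(\pi)$, then $J^ay\in\Omega^t_{n+8a}(B\pi\times\CP^\infty)$ for all $t<\ell(y)/d$.
\end{proposition}
\begin{proof}
As in Proposition \ref{prop:fin}, we may assume that $\ell(y)\ge3$, and $\kappa_k(y)$ is reduced for $k<\ell(y)$. For these $k$, Lemma \ref{lem:unif} gives
\[
\kappa_k(J^ay)=\beta^{4a}\kappa_k(y)=\sum_Ci_*z_C,\qquad z_C\in\rku_*(BC).
\]
Lens spaces generate $\rku_*(BC)$ over $\bZ[\beta]$. By Remark \ref{rem:W}, $z_C=[N_C]$ for some $N_C\in W_*$ over $BC$. The only possibly nonzero invariant $\kappa_j$ of $T_kN_C$ is $\kappa_k=z_C$, which is reduced. By \eqref{eq:per} its polynomial $h$ is zero. Proposition \ref{prop:fin}, applied to $C$, shows that $T_kN_C\in\Omega_*^\infty$. Subtract the images of all these classes from $J^ay$ and apply Corollary \ref{cor:red}.
\end{proof}

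With Theorems \ref{thm:bord} and \ref{thm:ind}, this proves Theorem E for split $M$.

\subsection{The general case}
Let $G$ be the group of unitary automorphisms $\gamma$ of $\wH$ whose $d$-th power is a constant multiple $\chi(\gamma)$ of a deck transformation. It is a central extension of $\pi$ by $S^1$, and $\chi$ is a character of degree $d$ on $S^1$. The group $G$ acts freely on the simply connected manifold $S(\wH)$, with quotient $M$. So $M\to BG$ is $2$-connected, and $L$ is pulled back from the line bundle $\cL$ defined by $\chi$.

Put $\ell=\ell(M)$, and write $\cP$ for $\bigcap_{t<\ell/d}\Omega_*^t$ over any base. By Theorems \ref{thm:bord} and \ref{thm:ind}, we must show that $y=[M]\in\Omega_n(BG)$ satisfies $J^ay\in\cP$ for large $a$. We do this one prime at a time.

Let $G_p$ be the preimage in $G$ of a Sylow $p$-subgroup. By the Atiyah--Hirzebruch spectral sequence, the composite $i_*\tr$ for $BG_p\to BG$ is an automorphism of each finitely generated module $\Omega_m(BG)_{(p)}$. It preserves $\cP_{(p)}$, so it induces an automorphism of the quotient. It therefore suffices to treat $\tr y$, which has the same value of $\ell$.

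The class of the extension $G$ is killed by $d$. If $p\nmid d$, then $G_p$ is the product of $S^1$ and the Sylow subgroup, and Proposition \ref{prop:stsplit} applies with $a$ bounded independently of $p$. Only finitely many primes remain, and they are odd. So we may assume that $\pi$ is a $p$-group of odd order $q$, and we localize everything at $p$.

\begin{lemma}\label{lem:zero}
If $y\in\Omega_n(BG)$ has $h_y=0$, then $J^ay\in\Omega_*^\infty(BG)$ for large $a$.
\end{lemma}
\begin{proof}
At an odd prime, the map $\Omega_*(BG)[J^{-1}]\to\widetilde{KO}_{*+2}(BG^{\cL})$ is onto by the Conner--Floyd theorem \cite{CF2}. Its kernel comes from $\Omega_*^\infty(BG)$ by Proposition \ref{prop:SJ}. Its target is a summand of $K_*(BG)$.

By \cite{AS}, $K^1(BG)=0$ and $K^0(BG)$ is a completion of the torsion-free Noetherian ring $R(G)$, hence torsion-free. It follows that $K_1(BG;\bZ/p)=0$. So $K_0(BG)$ is torsion-free and $K_1(BG)$ is divisible.

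If $n$ is even, the condition $h_y=0$ says that the Chern character of $y$ vanishes. So $y$ maps to zero. If $n$ is odd, then $y$ has the same image as $qy'$ for some $y'\in\Omega_*(BG)[J^{-1}]$. By \eqref{eq:artin}, it has the same image as a sum of odd-dimensional classes coming from preimages of cyclic subgroups $C$. These preimages are products $C\times S^1$, and Proposition \ref{prop:fin} applies to them.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\varphi$ be an even or odd rational polynomial with integer values at the odd integers. For all large $m$ of the same parity as $\varphi$, there is $z\in\Omega_{2m}(\CP^\infty)$ with $h_z=\varphi$.
\end{lemma}
\begin{proof}
Choose an odd $K\ge\deg\varphi$ and let $m\ge K$. For odd $k\le K$, Remark \ref{rem:W} gives $N_k\in W_{2m-2k+2}$ over a point with index $1$. The polynomial of $T_kN_k$ has the parity of $m$, and it has degree at most $k$ because $T_kN_k$ maps to $\CP^k$. By Lemma \ref{lem:kappa} and \eqref{eq:per}, it vanishes at the odd $j$ with $|j|<k$ and equals $1$ at $k$. So an integer combination of these polynomials agrees with $\varphi$ at $\pm1,\pm3,\dots,\pm K$. These are $K+1$ points, and hence the two polynomials are equal.
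\end{proof}

\begin{proof}[End of the proof of Theorem E]
If $\ell=\infty$, Lemma \ref{lem:zero} applies. Otherwise let $S$ be the finite set of odd integers $s$ with $|s|<\ell$. The polynomial $h_y$ vanishes on $S$. At odd integers $qh_y$ is the index of a Dirac operator on $\wM$, so it is an integer. For large $r$, these values are periodic mod $q$ with period $2p^r$. Put
\[
e_s(k)=1-\binom{k-s-1}{p^r-1}^{2q},\qquad e(k)=\prod_{s\in S}e_s(k)\,e_s(-k).
\]
The polynomial $e$ is even and integer-valued, and it vanishes on $S$.

We claim that $(1-e)h_y$ is an integer at every odd $k$. If $k$ is congruent mod $p^r$ to an element of $S$, then $h_y(k)$ is an integer by periodicity. If not, Lucas's theorem shows that all the binomial coefficients in $e(k)$ are divisible by $p$, so $e(k)\equiv1\pmod q$. This proves the claim.

For large $a$, Lemma \ref{lem:poly} now gives $z\in\Omega_{8a}(\CP^\infty)$ and $z'\in\Omega_{n+8a}(\CP^\infty)$ with $h_z=e$ and $h_{z'}=(1-e)h_y$. Both polynomials vanish on $S$. So $z,z'\in\cP$ by Proposition \ref{prop:fin} for the trivial group.

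Regard $z'$ as a class over $BG$ through $S^1\subset G$, and $z\times y$ as a class over $BG$ through the multiplication $S^1\times G\to G$. The product has polynomial $e\,h_y$, and it lies in $\cP$ by Lemma \ref{lem:shrink}(1). The class $J^ay-z\times y-z'$ has polynomial zero. By Lemma \ref{lem:zero}, it too lies in $\cP$ after multiplication by a further power of $J$.
\end{proof}

\end{document}
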